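\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Graded contractions of $\mathfrak g_2$: a short proof]{A short proof of the classification of the graded contractions of the $\mathbb Z_2^3$-grading on $\mathfrak g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\mathfrak{L}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Draper, Meyer and S\'anchez-Ortega, of the graded contractions of the fine $\bb Z_2^3$-grading on the complex Lie algebra $\mathfrak g_2$. It covers normalization, strong equivalence and equivalence. Either the contraction equations all read $0=0$, or the contraction is given by the multiplication table of an algebra $\bb C[x,y,z]/(x^2-a,y^2-b,z^2-c)$. This alternative yields the 24 supports and their normal forms. A single trace then determines the equivalences inside the three continuous families.
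\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contractions of Lie algebras were introduced by Segal \cite{Segal} and by In\"on\"u and Wigner \cite{IW} to describe what happens to the symmetries of a physical theory in a limit. Graded contractions, due to de Montigny and Patera \cite{MP}, replace the limit by an algebraic operation. One fixes a grading, multiplies the bracket of each pair of homogeneous components by a scalar, and asks that the result be a Lie algebra. The scalars must solve a system of quadratic equations, and the solutions must then be sorted into classes. For several gradings on $\mathfrak{sl}(3,\bb C)$ this was done in \cite{CPSW,HNPT,HN}. The solutions that are valid for every grading by a given group have been studied as cocycles with zeros by Moody and Patera \cite{MoP}, Weimar-Woods \cite{WW}, and Kochetov and Koval \cite{KK}.

Draper, Meyer and S\'anchez-Ortega \cite{DMS} solved the problem for the fine $\bb Z_2^3$-grading on $\mathfrak g_2$. They found 24 supports up to collineations of the Fano plane, showed that strong equivalence is the same as equivalence via normalization, and obtained 20 isolated equivalence classes and three continuous families. Their proof has four stages: a case analysis of the supports; a normalization for each support in turn; a study of the matrices of a graded isomorphism in several bases; and a second case analysis, which modifies an equivalence so that it induces a collineation whenever this is possible. In \cite{DMS2} the same authors extended the result to $\mathfrak{so}(7,\bb C)$ and $\mathfrak{so}(8,\bb C)$ and streamlined parts of the argument, taking the list of supports from \cite{DMS}. A related notion of support is classified in \cite{DMS3} and applied to the other exceptional algebras in \cite{CDM}.

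Our goal is to prove the whole classification of \cite{DMS} by a shorter route. There are three simplifications.
\begin{itemize}
\item[-] If one contraction equation has nonzero terms, then two of the equations and their permutations determine the entire solution from three numbers. This gives four supports and their normal forms at once. Otherwise the support satisfies a simple incidence condition, which gives the other twenty; eleven of these are the graphs on four vertices.
\item[-] Equivalences never have to be turned into collineations. The support, viewed as an abstract graph, and one integer separate all the cases that need separating.
\item[-] The parameters of the three families are read from the trace of one bilinear form with respect to another. That trace is nonzero because the forms are definite on the compact real form, so it need not be computed.
\end{itemize}

The statements, the labels $T_1,\dots,T_{24}$ and the reduction to functions on the edges of the Fano plane all come from \cite{DMS}. So do the square-root substitution in the proof of Theorem~\ref{th_norm}, used there for $T_6$ and $T_{19}$, and the idea of exchanging two components to identify $T_8$ with $T_{10}$. Our trace forms grew out of the use of the spectrum of $\ad^2x$ in \cite[\S4.2]{DMS}. Solutions that are monomials in a few parameters are familiar from the Cayley--Klein contractions of orthogonal algebras \cite{HS}, and the algebra $\bb C[x,y,z]/(x^2,y^2,z^2)$ is known in that subject as a Pimenov algebra (see \cite{Efimov}). No result of these works is assumed in the proofs. We use only the Cayley--Dickson formula and the equality $\dim\mathfrak g_2=14$.

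In \S\ref{sec2} we prove the one lemma about $\mathfrak g_2$ that is needed and recall the three equivalence relations. In \S\ref{sec3} we solve the contraction equations and list the supports (Theorem~\ref{th_nice}). The classifications are in \S\ref{sec4}: Theorems~\ref{th_norm}, \ref{th_strong} and \ref{th_main} are Theorems 4.1, 4.7 and 4.13 of \cite{DMS}.

\section{Preliminaries}\label{sec2}

\subsection{The Lie algebra $\mathfrak g_2$ and its grading}

Let $G=\bb Z_2^3$, regarded as a vector space over $\bb F_2$. The elements of $I=G\setminus\{0\}$ are the \emph{points} of the Fano plane, the sets $\{i,j,i+j\}$ with $i\ne j$ in $I$ are its \emph{lines}, and the elements of $\mathrm{GL}(G)$ are its \emph{collineations}. Three points form a basis of $G$ unless two of them coincide or their sum is $0$. The sum of two distinct points lies on a given line exactly when both or neither of them do.

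The real octonion algebra $\bb O$ has a basis $\{e_g: g\in G\}$ with $e_0=1$, $e_i^2=-1$ for $i\in I$, and $e_ge_h=\pm e_{g+h}$. The Lie algebra $\la=\mathfrak g_2=\Der(\bb O)\otimes\bb C$ inherits the grading
\[
\Gamma:\ \la=\bigoplus_{g\in G}\la_g,\qquad
\la_g=\{d\in\la: d(e_h)\in\bb Ce_{g+h}\text{ for all }h\in G\}.
\]
We use two classical facts (see \cite[Chapter~III]{Schafer} or \cite{Baez}). First, $\dim\la=14$. Second, if $i,j,k$ is a basis of $G$, then $1,e_i,e_j,e_ie_j$ is a standard basis of a quaternion subalgebra $\bb H$, and $\bb O=\bb H\oplus\bb He_k$ with
\begin{equation}\label{CD}
(p+qe_k)(r+se_k)=(pr-\bar sq)+(sp+q\bar r)e_k\qquad(p,q,r,s\in\bb H).
\end{equation}
By \eqref{CD}, the map $p+qe_k\mapsto upu^{-1}+(vqu^{-1})e_k$ is an automorphism for any unit quaternions $u,v$. Differentiating, we obtain derivations $d_{a,b}$, for $a,b\in\bb H$ purely imaginary, with
\begin{equation}\label{dab}
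d_{a,b}(p+qe_k)=[a,p]+(bq-qa)e_k,\qquad
[d_{a,b},d_{a',b'}]=d_{[a,a'],[b,b']}.
\end{equation}

If $B,B'$ are bilinear forms on a vector space and $B$ is nondegenerate, we write $\tr(B^{-1}B')$ for this expression in their Gram matrices. It does not depend on the basis. For distinct $i,j\in I$, define a bilinear form on $\la_i$ by
\[
\kappa_{ij}(x,y)=\tr\big(\ad x\,\ad y|_{\la_j}\big).
\]

\begin{lemma}\label{le_g2}
We have $\la_0=0$, so that each $\la_i$ is abelian. Moreover, for any basis $i,j,k$ of $G$:
\begin{enumerate}
\item[\rm(i)] $\la_i\ne0$, and there is $h\in\la_i$ such that $\ad h$ restricts to bijections $\la_j\to\la_{i+j}$ and $\la_{i+j}\to\la_j$.
\item[\rm(ii)] For each collineation $\sigma$ there is an automorphism $f_\sigma$ of $\la$ with $f_\sigma(\la_g)=\la_{\sigma(g)}$ for all $g\in G$.
\item[\rm(iii)] There are $x\in\la_i$, $y\in\la_j$, $z\in\la_k$ with $[x,y]=0$ and $[x,[y,z]]\ne0$.
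\item[\rm(iv)] The form $\kappa_{ij}$ is nondegenerate, and $\tau=\tr(\kappa_{ij}^{-1}\kappa_{ik})$ is a nonzero number independent of $i,j,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each point $g$ of the line $\{i,j,i+j\}$, the derivations $d_{e_g,0}$ and $d_{0,e_g}$ are independent elements of $\la_g$. Every point lies on a line and $\dim\la=7\cdot2$. Hence $\la_0=0$ and these two derivations are a basis of $\la_g$.

(i) Take $h=d_{e_i,e_i}$ and use \eqref{dab}.

(ii) Formula \eqref{CD} is the same for all bases of $G$. So some automorphism of $\bb O$ sends $e_i,e_j,e_k$ to $e_{\sigma(i)},e_{\sigma(j)},e_{\sigma(k)}$. It sends each $e_g$ to $\pm e_{\sigma(g)}$, and we let $f_\sigma$ be conjugation by it.

(iii) The derivations $x=d_{e_i,0}$ and $y=d_{0,e_j}$ commute, annihilate $e_i$, and act bijectively on $\bb He_k$. Applying \eqref{dab} to the basis $k,i,j$ gives $z\in\la_k$ with $z(e_i)=[e_k,e_i]$, a nonzero element of $\bb He_k$. Then $[x,[y,z]](e_i)=xyz(e_i)\ne0$.

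(iv) The form $\kappa_{ij}$ is symmetric, since $\la_i$ is abelian. For $x=d_{se_i,te_i}$, \eqref{dab} gives $\kappa_{ij}(x,x)=-4(s^2+t^2)$. Thus $\kappa_{ij}$ is negative definite on the real form $\la_i\cap\Der(\bb O)$ of $\la_i$. The same holds for $\kappa_{ik}$, so $\tau>0$. By (ii), $\tau$ is the same for all bases.
\end{proof}

\subsection{Graded contractions}

\begin{define}
A \emph{graded contraction} of $\Gamma$ is a map $\ep\colon G\times G\to\bb C$ for which the product $[x,y]^\ep=\ep(g,h)[x,y]$ ($x\in\la_g$, $y\in\la_h$) is a Lie bracket. The resulting Lie algebra is denoted by $\la^\ep$. Two graded contractions $\ep,\ep'$ are
\begin{itemize}
\item[-] \emph{equivalent}, $\ep\sim\ep'$, if some isomorphism $\la^\ep\to\la^{\ep'}$ permutes the homogeneous components;
\item[-] \emph{strongly equivalent}, $\ep\approx\ep'$, if some isomorphism $\la^\ep\to\la^{\ep'}$ preserves each of them;
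\item[-] \emph{equivalent via normalization}, $\ep\sim_n\ep'$, if $\ep'=\ep^\alpha$ for some $\alpha\colon G\to\bb C^\times$, where $\ep^\alpha(g,h)=\ep(g,h)\,\alpha_g\alpha_h/\alpha_{g+h}$.
\end{itemize}
\end{define}

Multiplication by $\alpha_g$ on each $\la_g$ is an isomorphism $\la^{\ep^\alpha}\to\la^\ep$. Hence $\sim_n$ implies $\approx$, which implies $\sim$.

\section{Solving the contraction equations}\label{sec3}

\subsection{Admissible maps}

By Lemma~\ref{le_g2}, the value $\ep(g,h)$ has no effect on the bracket if $g=0$, $h=0$ or $g=h$. As in \cite{DMS}, we set these values to zero and call $\ep$ \emph{admissible}. For distinct $i,j\in I$ we have $[\la_i,\la_j]=\la_{i+j}\ne0$, so skew-symmetry means $\ep(i,j)=\ep(j,i)$. An admissible graded contraction is therefore a map
\[
\eta\colon X\to\bb C,\qquad\{i,j\}\mapsto\eta_{ij},
\]
where $X$ is the set of the 21 two-element subsets of $I$.

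\begin{prop}\label{pr_eq}
A map $\eta\colon X\to\bb C$ is a graded contraction if and only if
\begin{equation}\label{J}
\eta_{jk}\,\eta_{i,j+k}=\eta_{ki}\,\eta_{j,k+i}=\eta_{ij}\,\eta_{k,i+j}
\quad\text{for every basis $i,j,k$ of $G$.}
\end{equation}
\end{prop}

\begin{proof}
Consider the Jacobi sum in $\la^\eta$ of $x\in\la_i$, $y\in\la_j$, $z\in\la_k$. If $i+j+k=0$ or $i=j=k$, all its terms vanish. If exactly two degrees agree, say $i=j\ne k$, then $[x,y]=0$ and the sum is $\eta_{ik}\eta_{i,i+k}$ times the Jacobi sum in $\la$, hence zero.

If $i,j,k$ is a basis, the three terms of the Jacobi sum in $\la$ get multiplied by the three products in \eqref{J}. So \eqref{J} is sufficient. For $x,y,z$ as in Lemma~\ref{le_g2}(iii), the sum equals $(\eta_{jk}\eta_{i,j+k}-\eta_{ki}\eta_{j,k+i})[x,[y,z]]$. This forces the first equality in \eqref{J}, and permuting $i,j,k$ gives the second.
\end{proof}

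Let $\mathcal A$ be the set of solutions of \eqref{J}. For a collineation $\sigma$, put $\eta^\sigma_{ij}=\eta_{\sigma(i)\sigma(j)}$. Then $f_\sigma$ is an isomorphism $\la^{\eta^\sigma}\to\la^\eta$, so $\eta^\sigma\sim\eta$. Applying the same collineation to two maps preserves both $\approx$ and $\sim_n$.

\subsection{Supports and nice sets}

We view a subset $T\subseteq X$ as a graph on $I$. The \emph{edge} $\{i,j\}$ has \emph{endpoints} $i,j$ and \emph{sum} $i+j$, and it lies on the line $\{i,j,i+j\}$. A \emph{star} is a set of edges with a common endpoint, its \emph{centre}. In explicit examples we number the points as in \cite{DMS},
\[
\begin{array}{llll}
g_1=(1,0,0),&g_2=(0,1,0),&g_3=(0,0,1),&g_4=(1,1,1),\\
g_5=(1,1,0),&g_6=(1,0,1),&g_7=(0,1,1),
\end{array}
\]
and abbreviate $\{g_1,g_2\}$ to $12$, and so on.

\begin{define}
The \emph{support} of $\eta$ is the set of edges on which it is nonzero. A set $T\subseteq X$ is \emph{nice} if its indicator function $\eta^T$ belongs to $\mathcal A$. It is \emph{sparse} if there is no basis $i,j,k$ with $\{i,j\},\{i+j,k\}\in T$, that is, if
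\begin{equation}\label{S}
\begin{array}{c}
\text{the sum of an edge of $T$ is never an endpoint}\\
\text{of an edge of $T$ lying on a different line.}
\end{array}
\end{equation}
\end{define}

For $\eta\in\mathcal A$, the three products in \eqref{J} vanish together or not at all. So the nice sets are exactly the supports of the elements of $\mathcal A$, in agreement with \cite{DMS}. Every map with sparse support lies in $\mathcal A$, because all the products in \eqref{J} are zero.

Here is a second source of solutions. For $a,b,c\in\bb C$, the algebra
\[
A_{abc}=\bb C[x,y,z]/(x^2-a,\ y^2-b,\ z^2-c)
\]
has the basis $m_{(r,s,t)}=x^ry^sz^t$, with $r,s,t\in\{0,1\}$, indexed by $G$. Define $\eta^{abc}$ by $m_im_j=\eta^{abc}_{ij}m_{i+j}$. Since $A_{abc}$ is commutative and associative, $\eta^{abc}\in\mathcal A$. It turns out that there are no further solutions.

\begin{prop}\label{pr_big}
If the support of $\eta\in\mathcal A$ is not sparse, then there is a collineation $\sigma$ such that $\eta^\sigma$ is equivalent via normalization to one of $\eta^{000}$, $\eta^{100}$, $\eta^{110}$, $\eta^{111}$.
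\end{prop}

\begin{proof}
Consider the commutative algebra with basis $\{u_i:i\in I\}$ and products $u_iu_j=\eta_{ij}u_{i+j}$ for $i\ne j$, $u_i^2=0$. Normalizing $\eta$ amounts to rescaling this basis. Equation~\eqref{J} says that
\begin{equation}\label{assoc}
u\cdot vw=v\cdot wu=w\cdot uv
\end{equation}
for homogeneous $u,v,w$ whose degrees form a basis of $G$.

By hypothesis, one such triple product is nonzero. After a collineation we may assume that $xyz\ne0$, where $x=u_{g_1}$, $y=u_{g_2}$, $z=u_{g_3}$. Then
\[
x,\quad y,\quad z,\quad xy,\quad xz,\quad yz,\quad xyz
\]
are nonzero, one in each degree, and we take them as the new basis. Six of the 21 products of distinct basis elements, those of the forms $x\cdot y$ and $x\cdot yz$, now have coefficient $1$. Three more define scalars $a,b,c$:
\[
x\cdot xyz=a\,yz,\qquad y\cdot xyz=b\,xz,\qquad z\cdot xyz=c\,xy.
\]
Applying \eqref{assoc} to $x,y,xz$ gives $a\,yz=y\cdot(x\cdot xz)=xy\cdot xz$. Since $x\cdot xz$ is a multiple of $z$, we get
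\[
x\cdot xz=a\,z,\qquad xy\cdot xz=a\,yz.
\]
Permuting $x,y,z$ along with $a,b,c$ gives six products of the first kind and three of the second. Finally, applying \eqref{assoc} to $x,y,xyz$ gives
\[
xy\cdot xyz=y\cdot(x\cdot xyz)=a\,(y\cdot yz)=ab\,z,
\]
and the last two products follow by symmetry. All 21 products agree with those of $A_{abc}$.

Multiplying $x$ by $t\in\bb C^\times$ multiplies $a$ by $t^2$ and leaves $b,c$ unchanged; likewise for $y$ and $z$. So we can make $a,b,c\in\{0,1\}$, and then order them by permuting the coordinates of $G$.
\end{proof}

\subsection{Nice sets up to collineations}

\begin{prop}\label{pr_sparse}
A set $T\subseteq X$ is sparse if and only if it is one of the following:
\begin{enumerate}
\item[\rm(a)] a star with two edges on the same line;
\item[\rm(b)] the three edges on a line;
\item[\rm(c)] a graph on the four points outside a line;
\item[\rm(d)] the three edges joining the points of a line to a point outside it;
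\item[\rm(e)] the three edges with a given sum.
\end{enumerate}
\end{prop}

\begin{proof}
Each of these sets clearly satisfies \eqref{S}. Conversely, let $T$ be sparse.

Suppose first that $T$ has two edges $\{i,j\},\{i,i+j\}$ on a line $\ell$, and let $t\in T$ be an edge not on $\ell$. Every point of $\ell$ is an endpoint of one of the two edges, so by \eqref{S} the sum of $t$ is not in $\ell$. Hence $t$ has an endpoint in $\ell$. By \eqref{S} again, this endpoint is not the sum of an edge of $T$ on $\ell$. So it is $i$, and $\{j,i+j\}\notin T$. Thus we are in case (b) if $\{j,i+j\}\in T$, and in case (a) otherwise.

Suppose now that each line carries at most one edge of $T$. By \eqref{S}, the set $V$ of endpoints and the set $W$ of sums are disjoint. If $V$ contains no line, extend a maximal independent subset of $V$ to a basis $i,j,k$. Then $V\subseteq\{i,j,k,i+j+k\}$, which is the complement of a line, and we are in case (c).

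If $V$ contains a line $\ell$, then no sum lies in $\ell$, so every edge has exactly one endpoint in $\ell$. The sets $U=V\setminus\ell$ and $W$ are disjoint subsets of the four points outside $\ell$, and $\ell\subseteq U+W$. These four points add up to $0$, so $|U|=|W|=2$ would give $|U+W|=2$, which is too small. Hence $|U|=1$, which is case (d), or $|W|=1$, which is case (e).
\end{proof}

Let $n(T)$ be the number of edges of $T$ whose sum is an endpoint of some edge of $T$.

\begin{theorem}\label{th_nice}
Up to collineations there are exactly 24 nice sets, those in Table~\ref{tab}. Apart from the pair $T_8,T_{10}$, any two of them are non-isomorphic as graphs or have different values of $n$.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{c|l|l|l|c}
type&set&edges&description&$n$\\ \hline
(a)&$T_4$&$12,15$&star $(2,0,0)$&2\\
&$T_9$&$12,13,15$&star $(2,1,0)$&2\\
&$T_{13}$&$12,13,14,15$&star $(2,1,1)$&2\\
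&$T_{14}$&$12,13,15,16$&star $(2,2,0)$&4\\
&$T_{17}$&$12,13,14,15,16$&star $(2,2,1)$&4\\
&$T_{20}$&$12,13,14,15,16,17$&star $(2,2,2)$&6\\ \hline
(b)&$T_6$&$12,15,25$&triangle&3\\ \hline
(c)&$T_1$&none&empty graph&0\\
&$T_2$&$12$&one edge&0\\
&$T_3$&$12,13$&path of length 2&0\\
&$T_5$&$12,67$&two disjoint edges&0\\
&$T_8$&$12,13,14$&claw&0\\
&$T_{11}$&$12,16,26$&triangle&0\\
&$T_{12}$&$12,16,67$&path of length 3&0\\
&$T_{15}$&$12,16,17,26$&triangle with a tail&0\\
&$T_{16}$&$12,16,27,67$&4-cycle&0\\
&$T_{18}$&$12,16,17,26,27$&$K_4$ minus an edge&0\\
&$T_{19}$&$34,36,37,46,47,67$&$K_4$&0\\ \hline
(d)&$T_{10}$&$12,13,17$&claw&0\\ \hline
(e)&$T_7$&$25,36,47$&three disjoint edges&0\\ \hline
not&$T_{21}$&$12,13,17,23,26,35$&support of $\eta^{000}$&3\\
sparse&$T_{22}$&$T_{21}\cup\{14,15,16,56\}$&support of $\eta^{100}$&10\\
&$T_{23}$&$X\setminus T_{19}$&support of $\eta^{110}$&15\\
&$T_{24}$&$X$&support of $\eta^{111}$&21
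\end{tabular}
\medskip
\caption{The nice sets. For a star, the triple counts its edges on the three lines through the centre.}\label{tab}
\end{table}

\begin{proof}
Proposition~\ref{pr_big} gives the last four rows. For the sparse sets we use the fact that collineations act transitively on ordered bases. Each of the types (b), (d) and (e) is then a single orbit. In type (c), any three of the four points form a basis whose sum is the fourth. So every bijection between two such quadruples is induced by a collineation, and the orbits are the eleven graphs on four vertices.

In type (a), let $i$ be the centre, and order the lines through $i$ by their numbers of edges $2=n_1\ge n_2\ge n_3$. Choose points $j,k\ne i$ on the second and third lines, taking endpoints where possible. The collineation $(i,j,k)\mapsto(g_1,g_3,g_4)$ carries $T$ to the star $(n_1,n_2,n_3)$ of the table.

The thirteen sets with $n=0$ are pairwise non-isomorphic graphs, except for $T_8$ and $T_{10}$. These two lie in different orbits, since the leaves of $T_{10}$ form a line and those of $T_8$ do not. The other eleven sets have pairwise different pairs $(|T|,n)$.
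\end{proof}

\section{The three classifications}\label{sec4}

\subsection{Classification via normalization}

Let $\eta$ be supported on a star with centre $i$. For each line $\ell=\{i,j,i+j\}$ through $i$, put
\[
q_\ell(\eta)=\eta_{ij}\,\eta_{i,i+j},
\]
and let $q(\eta)$ be the triple of these numbers. For the centre $g_1$ we order it as $q(\eta)=(\eta_{12}\eta_{15},\,\eta_{13}\eta_{16},\,\eta_{14}\eta_{17})$.

\begin{lemma}\label{le_star}
If $\eta$ and $\eta'$ have the same star as support, then $\eta\sim_n\eta'$ if and only if $q(\eta')=t\,q(\eta)$ for some $t\in\bb C^\times$.
\end{lemma}

\begin{proof}
Normalization multiplies $\eta_{ij}$ by $\alpha_ir$ and $\eta_{i,i+j}$ by $\alpha_i/r$, where the ratio $r=\alpha_j/\alpha_{i+j}$ can be chosen freely on each of the three lines. In particular it multiplies $q$ by $\alpha_i^2$. Conversely, take $\alpha_i^2=t$. On each line that carries an edge $\{i,j\}$ of the support, choose $r$ so that $\eta^\alpha_{ij}=\eta'_{ij}$. Then $\eta^\alpha_{i,i+j}=\eta'_{i,i+j}$ too, because $q_\ell(\eta^\alpha)=q_\ell(\eta')$.
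\end{proof}

We write a map with support $T_r$ as the list of its values on the edges of $T_r$, in the order of Table~\ref{tab}. For $\lambda,\mu\in\bb C^\times$, consider the following elements of $\mathcal A$:
\begin{equation}\label{fam}
\begin{array}{lll}
(1,1,1,\lambda)&\text{with support }T_{14},&q=(1,\lambda,0);\\
(1,\lambda,1,1,\lambda)&\text{with support }T_{17},&q=(1,\lambda^2,0);\\
(1,\lambda,\mu,1,\lambda,\mu)&\text{with support }T_{20},&q=(1,\lambda^2,\mu^2).
\end{array}
\end{equation}

\begin{theorem}\label{th_norm}
Let $\eta\in\mathcal A$ have support $T=T_r$. If $r\ne14,17,20$, then $\eta\sim_n\eta^T$. Otherwise $\eta$ is equivalent via normalization to the map in \eqref{fam} with support $T$ whose triple $q$ is proportional to $q(\eta)$. This determines $\lambda$ uniquely for $T_{14}$, and each parameter uniquely up to sign for $T_{17}$ and $T_{20}$.
\end{theorem}

\begin{proof}
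If $T$ is not sparse, Proposition~\ref{pr_big} normalizes $\eta$ to a map with values in $\{0,1\}$, which must be $\eta^T$. The stars, of types (a) and (d), are covered by Lemma~\ref{le_star}; note that $q(\eta)$ has at most one nonzero entry unless $r=14,17,20$.

In types (b), (c) and (e), choose $s_t$ with $s_t^2=1/\eta(t)$ for each $t\in T$. For each endpoint $i$, let $\alpha_i$ be the product of the $s_t$ over the edges $t\in T$ containing $i$. For $\{i,j\}\in T$ we then have
\[
\eta_{ij}\,\alpha_i\alpha_j=\prod_{t\in T,\ |t\cap\{i,j\}|=1}s_t ,
\]
and we need this product to equal $\alpha_{i+j}$. In type (b) it does. In types (c) and (e), the point $i+j$ is not an endpoint, so $\alpha_{i+j}$ is still free. Moreover the product depends only on $i+j$: in type (e) it is empty, and in type (c) two distinct edges with the same sum are complementary among the four points. So we take it as the definition of $\alpha_{i+j}$, and set the remaining values of $\alpha$ to $1$.
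\end{proof}

\subsection{Classification up to strong equivalence}

The next lemma supplies the invariants for this subsection and the following one.

\begin{lemma}\label{le_inv}
Let $\eta,\eta'\in\mathcal A$ have supports $T,T'$. Let $\varphi\colon\la^\eta\to\la^{\eta'}$ be an isomorphism with $\varphi(\la_i)=\la_{\pi(i)}$ for a permutation $\pi$ of $I$.
\begin{enumerate}
\item[\rm(i)] The map $\pi$ is a graph isomorphism from $T$ to $T'$, and $\pi(i+j)=\pi(i)+\pi(j)$ for $\{i,j\}\in T$. In particular $n(T)=n(T')$.
\item[\rm(ii)] If $T=T'\in\{T_{14},T_{17},T_{20}\}$, then $q(\eta')$ is proportional to a permutation of $q(\eta)$, and to $q(\eta)$ itself if $\pi$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{le_g2}(i), $[\la_i,\la_j]^\eta$ equals $\la_{i+j}\ne0$ if $\{i,j\}\in T$, and $0$ otherwise. The same holds for $\eta'$ and $T'$, and $\varphi$ carries $[\la_i,\la_j]^\eta$ onto $[\la_{\pi(i)},\la_{\pi(j)}]^{\eta'}$.

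(ii) By (i), $\pi$ fixes the centre $i$ and permutes the lines carrying two edges of $T$. These are the lines with $q_\ell\ne0$. Let $\ell=\{i,j,i+j\}$ be one of them. For $x,y\in\la_i$, the operator $w\mapsto[x,[y,w]^\eta]^\eta$ on $\la_j$ has trace $q_\ell(\eta)\kappa_{ij}(x,y)$. Conjugating it by $\varphi$ gives
\[
q_\ell(\eta)\,\kappa_{ij}(x,y)=q_{\pi\ell}(\eta')\,\kappa_{i\pi(j)}(\varphi x,\varphi y).
\]
Let $m=\{i,k,i+k\}$ be another such line. Then $\varphi|_{\la_i}$ identifies the pair of forms $\big(q_\ell(\eta)\kappa_{ij},\,q_m(\eta)\kappa_{ik}\big)$ with the pair $\big(q_{\pi\ell}(\eta')\kappa_{i\pi(j)},\,q_{\pi m}(\eta')\kappa_{i\pi(k)}\big)$. Both $i,j,k$ and $i,\pi(j),\pi(k)$ are bases of $G$. Evaluating $\tr(B^{-1}B')$ on the two pairs by Lemma~\ref{le_g2}(iv), we get
\[
\tau\,\frac{q_m(\eta)}{q_\ell(\eta)}=\tau\,\frac{q_{\pi m}(\eta')}{q_{\pi\ell}(\eta')}.
\]
Since $\tau\ne0$, the claim follows.
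\end{proof}

\begin{theorem}\label{th_strong}
Two admissible graded contractions of $\Gamma$ are strongly equivalent if and only if they are equivalent via normalization.
\end{theorem}

\begin{proof}
Let $\eta\approx\eta'$. By Lemma~\ref{le_inv}(i) they have the same support, and after a collineation we may assume that it is some $T_r$. If $r\ne14,17,20$, then $\eta\sim_n\eta'$ by Theorem~\ref{th_norm}. Otherwise $\eta\sim_n\eta'$ by Lemmas~\ref{le_inv}(ii) and \ref{le_star}. The converse was noted in \S\ref{sec2}.
\end{proof}

\subsection{Classification up to equivalence}

\begin{theorem}\label{th_main}
Every graded contraction of $\Gamma$ is equivalent to one of the maps below, and the only equivalences between them are those stated.
\begin{enumerate}
\item[\rm(i)] The twenty maps $\eta^{T_r}$ with $r\ne8,14,17,20$.
\item[\rm(ii)] The maps $(1,1,1,\lambda)$ with support $T_{14}$ and $\lambda\in\bb C^\times$. The parameters $\lambda$ and $\lambda'$ give equivalent maps if and only if $\lambda'\in\{\lambda,1/\lambda\}$.
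\item[\rm(iii)] The maps $(1,\lambda,1,1,\lambda)$ with support $T_{17}$ and $\lambda\in\bb C^\times$. The parameters $\lambda$ and $\lambda'$ give equivalent maps if and only if $\lambda'\in\{\pm\lambda,\pm1/\lambda\}$.
\item[\rm(iv)] The maps $(1,\lambda,\mu,1,\lambda,\mu)$ with support $T_{20}$ and $\lambda,\mu\in\bb C^\times$. The pairs $(\lambda,\mu)$ and $(\lambda',\mu')$ give equivalent maps if and only if $\{\pm\lambda',\pm\mu'\}$ is one of the sets
\[
\{\pm\lambda,\pm\mu\},\qquad\{\pm1/\lambda,\pm\mu/\lambda\},\qquad\{\pm\lambda/\mu,\pm1/\mu\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{th_nice} and \ref{th_norm}, every graded contraction is equivalent to a listed map or to $\eta^{T_8}$. We show that $\eta^{T_8}\sim\eta^{T_{10}}$. By Lemma~\ref{le_g2}(i), there is $h\in\la_{g_1}$ such that $\ad h$ interchanges $\la_{g_4}$ and $\la_{g_7}$ bijectively. Let $\theta$ be $\ad h$ on these two components and the identity on the others. The two brackets differ only in that $\la_{g_1}$ acts on $\la_{g_4}$ for $T_8$, and on $\la_{g_7}$ for $T_{10}$. Since $\la_{g_1}$ is abelian, $\theta[x,y]=[x,\theta y]$ for $x\in\la_{g_1}$ and $y\in\la_{g_4}$. So $\theta$ is the required isomorphism.

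Listed maps with different supports are inequivalent, by Lemma~\ref{le_inv}(i) and the last assertion of Theorem~\ref{th_nice}.

It remains to compare two maps $\eta,\eta'$ in one family. We claim that $\eta\sim\eta'$ if and only if $q(\eta')$ is proportional to a permutation of $q(\eta)$. Necessity is Lemma~\ref{le_inv}(ii). For sufficiency, by Lemma~\ref{le_star} it is enough to realize the permutation by a collineation that preserves the support. The collineations fixing $g_1$ preserve $T_{20}$ and permute the three lines through $g_1$ in every possible way. For $T_{14}$ and $T_{17}$, the permutation must fix the zero entry of $q$. The only nontrivial such permutation is realized by $(g_1,g_2,g_3)\mapsto(g_1,g_3,g_2)$, which preserves both sets. This proves the claim.

Finally, permute the triples $q$ in \eqref{fam} and rescale them so that the first entry is $1$. This gives the conditions in (ii), (iii) and (iv).
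\end{proof}

\section{Concluding remarks}

After \S\ref{sec2}, the algebra $\mathfrak g_2$ entered only through Lemma~\ref{le_g2}. The classification therefore holds for every $\bb Z_2^3$-graded finite-dimensional complex Lie algebra with the properties stated in that lemma.

The three equivalence relations considered here all refer to the homogeneous components. Whether two inequivalent contractions of $\Gamma$ can be isomorphic as ungraded Lie algebras is a separate question. It was raised at the end of \cite{DMS}, and we have not addressed it.

\end{document}
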